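\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hn}{h_{nv}}
\newcommand{\NS}{\operatorname{NS}}

\begin{document}

\title[Canonical height functions for groups]{Canonical height functions for groups of birational transformations of surfaces}
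\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_r$ be birational transformations of a projective surface over a number field, and let $c_1,\dots,c_r>0$. We determine exactly when there is a function $\hh$ which, on a dense Zariski open set, is comparable to an ample height and satisfies $\sum c_i\,\hh\circ f_i=\rho\,\hh$ with $\rho>\sum c_i$. For a symmetric system this happens if and only if the group generated by the $f_i$ contains an element of dynamical degree $>1$. We also determine the exceptional locus and the zeros of $\hh$. For groups of polynomial automorphisms of $\Aff^2$, the function $\hh$ has the Northcott property on the whole plane and vanishes exactly on the finite orbits. The case $\{f,f^{-1}\}$ of this statement is a theorem of Kawaguchi.
\end{abstract}

\maketitle

\section*{Introduction and main results}

A canonical height is a function that is comparable to a Weil height and obeys an exact transformation law. N\'eron and Tate constructed such functions on abelian varieties, Silverman \cite{SiK3} on certain K3 surfaces, and Call and Silverman \cite{CS} for polarized morphisms. For a polynomial automorphism $f$ of $\Aff^2$ of dynamical degree $\delta\geq2$, Kawaguchi \cite[Theorem~A]{Ka1} constructed $\hh:\Aff^2(\Qb)\to\RR$ with
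\[
\hh\gg\ll\hn,\qquad \hh\circ f+\hh\circ f^{-1}=(\delta+\delta^{-1})\,\hh .
\]
Here $\hn$ is the logarithmic naive height, and $\lambda'\gg\ll\lambda$ means that $a_1\lambda+b_1\leq\lambda'\leq a_2\lambda+b_2$ with $a_1,a_2>0$. In this paper we replace $\Aff^2$ by any surface and the pair $f,f^{-1}$ by any finite family of birational maps, and we find the exact condition under which the theorem remains true.

Let $X$ be a smooth projective surface over $\Qb$, embedded in a projective space with hyperplane class $H$, and put $h=1+\hn$ on $X(\Qb)$. A birational self-map $g$ has degree $\deg g=(g^*H\cdot H)$ and dynamical degree $\delta(g)=\lim(\deg g^n)^{1/n}$. It is \emph{loxodromic} if $\delta(g)>1$. A \emph{birational system} consists of birational self-maps $f_1,\dots,f_r$ of $X$ and real weights $c_1,\dots,c_r>0$. Let $\Gamma$ be the group generated by the $f_i$. For a word $w=(i_1,\dots,i_n)$ we put $|w|=n$, $f_w=f_{i_n}\circ\dots\circ f_{i_1}$ and $c_w=c_{i_1}\cdots c_{i_n}$.

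The group $\Gamma$ acts on the Picard--Manin space, which carries a Lorentzian form (see \S\ref{sec:review}). Suppose that $\Gamma$ contains a loxodromic element. We call $\Gamma$ \emph{axial} if it preserves each of two isotropic lines. It then acts on them by characters $\chi$ and $\chi^{-1}$. We call the system \emph{balanced} if either $\Gamma$ is not axial, or $\Gamma$ is axial and
\[
\sum_i c_i\,\chi(f_i)=\sum_i c_i\,\chi(f_i)^{-1}.
\]
Thus every system generating a non-elementary group is balanced. So is every \emph{symmetric} system, that is, one in which each map has the same total weight as its inverse.

\begin{MainTheorem}\label{thm:A}
For a birational system on $X$, the following are equivalent.
\begin{enumerate}
\item[(1)] The group $\Gamma$ contains a loxodromic element, and the system is balanced.
\item[(2)] There are a number $\rho>\sum c_i$, a dense open set $U\subset X$ on which all the $f_i$ are defined, and a function $\hh:X(\Qb)\to\RR$ such that
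\[
\hh\gg\ll h\quad\text{and}\quad \sum_i c_i\,\hh\circ f_i=\rho\,\hh\qquad\text{on }U(\Qb).
\]
\end{enumerate}
In this case $\rho=\lim_{n\to\infty}\bigl(\sum_{|w|=n}c_w\deg f_w\bigr)^{1/n}$.
\end{MainTheorem}

Both conditions are birationally invariant, so nothing is lost by taking $X$ rational or minimal. On such a model we can describe $\hh$ at every point. Let $U_i$ be the complement of the indeterminacy points of $f_i$ and of the curves contracted by $f_i$. For a function $\varphi$ on $X(\Qb)$, put
\[
(T\varphi)(x)=\sum_{i:\ x\in U_i}c_i\,\varphi(f_i(x)).
\]
A subset $Y\subset X(\Qb)$ is \emph{invariant} if $f_i(Y\cap U_i)\subset Y$ for all $i$. The \emph{orbit} $O(x)$ is the smallest invariant set containing $x$. We write $\varphi=o(h)$ if for every $\varepsilon>0$ the function $|\varphi|-\varepsilon h$ is bounded above.

\begin{MainTheorem}\label{thm:B}
Assume the conditions of Theorem~\ref{thm:A}, with $X$ rational or minimal. Then there is a largest invariant curve $\Delta\subset X$, possibly reducible or empty. The limit
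\[
\hh=\lim_{n\to\infty}(\rho+1)^{-n}(T+1)^nh
\]
exists on all of $X(\Qb)$, is non-negative, and has the following properties.
\begin{enumerate}
\item[(i)] $\hh\gg\ll h$ on $(X\setminus\Delta)(\Qb)$, and $\hh=0$ on $\Delta(\Qb)$.
\item[(ii)] $T\hh=\rho\,\hh$.
\item[(iii)] $\hh(x)=0$ if and only if $O(x)\setminus\Delta$ is finite.
\item[(iv)] If $T\hh'=\rho\,\hh'$ and $\hh'=\hh+o(h)$ on an invariant set, then $\hh'=\hh$ on that set.
\end{enumerate}
\end{MainTheorem}

In the affine plane the exceptional curve disappears.

\begin{MainCorollary}\label{cor:C}
Let $f_1,\dots,f_r$ be polynomial automorphisms of $\Aff^2$ over $\Qb$. Suppose that $\Gamma$ contains an element of dynamical degree $\geq2$ and that the system is balanced, for instance symmetric. Then there are $\rho>\sum c_i$ and $\hh:\Aff^2(\Qb)\to\RR_{\geq0}$ such that $\hh\gg\ll\hn$ and $\sum c_i\,\hh\circ f_i=\rho\,\hh$ on all of $\Aff^2(\Qb)$. No other solution of this equation differs from $\hh$ by $o(h)$. Moreover, $\hh(x)=0$ if and only if the $\Gamma$-orbit of $x$ is finite.
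\end{MainCorollary}

For the pair $f,f^{-1}$ with weights $1$ we have $\rho=\delta+\delta^{-1}$, and we recover Theorem~A and Corollary~B of \cite{Ka1}. Theorem~C of that paper also extends to birational maps; see \S\ref{sec:count}.

Let us compare these results with earlier work. For a single map, the theorem of \cite{Ka1} was extended to automorphisms of projective surfaces by Kawaguchi \cite{Ka3}, to regular automorphisms of $\Aff^n$ by Kawaguchi \cite{Ka4} and Lee \cite{Le}, and to loxodromic automorphisms of affine surfaces by Abboud \cite{Ab}. Jonsson and Wulcan \cite{JW} treated plane polynomial maps of small topological degree. For a loxodromic birational surface map, Jonsson and Reschke \cite{JR} proved that the forward and backward canonical heights exist on a suitable model, leaving open whether they can vanish identically. Height bounds for periodic orbits lying in a suitable open set are proved in \cite{MS}.

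For several maps, the closest results concern morphisms of projective varieties. They are Kawaguchi's heights for dynamical eigensystems \cite{Ka2}, and their application by Cantat and Dujardin \cite{CD} to non-elementary automorphism groups of projective surfaces. From \cite{CD} we borrow the idea of using an eigenvector of $\sum c_if_i^*$ of positive self-intersection. In the presence of indeterminacy, Silverman \cite{SiJ} proved a height inequality for jointly regular families, and Nerri\`ere \cite{Ne} constructed complex Green functions for random products in purely loxodromic groups of plane automorphisms. We need no hypothesis of regularity or algebraic stability. The difficulty is that the eigenvector then need not live on any single blow-up of $X$, so that Tate's telescoping argument is not available.

The paper is organized as follows. In \S\ref{sec:review} we collect known facts. In \S\ref{sec:geometry} we show that $\sum c_if_i^*$ has a spectral gap for the $\ell^1$ norm on the Picard--Manin space. In \S\ref{sec:effective} we show that this norm controls heights, up to an error exponential in the word length. In \S\ref{sec:canonical} we combine the two estimates and prove the results above, in a setting that also allows non-invertible maps. In \S\ref{sec:count} we count points of bounded height in the orbit of one birational map.

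\section{Review of heights and of the Picard--Manin space}\label{sec:review}

All varieties and maps are defined over $\Qb$. We use the height machine, Northcott's theorem, and the following standard facts (see \cite{BG} and \cite[Part~B]{HS}).
\begin{enumerate}
\item[(H1)] For a rational map $\varphi:X\dashrightarrow\PP^n$ there is $C$ with $\hn(\varphi(x))\leq Ch(x)$ wherever $\varphi$ is defined.
\item[(H2)] A height attached to a big $\RR$-divisor is bounded below on a dense open set.
\item[(H3)] On an irreducible projective curve with $D'$ ample, $h_D/h_{D'}\to\deg D/\deg D'$ as $h_{D'}\to\infty$.
\item[(H4)] A height attached to a numerically trivial $\RR$-divisor is $O(\sqrt h)$.
\end{enumerate}
For a non-zero polynomial $F$, let $\hn(F)$ be the height of its coefficient vector viewed as a projective point. The \emph{size} of $F$ is $\max\{2,\deg F,\hn(F)\}$. In at most four variables, Gelfond's inequality \cite[Theorem~1.6.13]{BG} gives
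\begin{equation}\label{eq:gelfond}
\Bigl|\hn(F_1\cdots F_m)-\sum_j\hn(F_j)\Bigr|\leq4\deg(F_1\cdots F_m).
\end{equation}
Hence a factor of a polynomial of size $M$ has size at most $5M$, and a root of a non-zero polynomial $F$ in one variable has height at most $\hn(F)+4\deg F$.

For the Picard--Manin space we refer to \cite{BFJ} and \cite{Ca}. Let $p$ run over the points of $X$ and all infinitely near points. Let $E_p$ denote the total transform of the exceptional curve of the blow-up of $p$, and also its class. The direct limit of the spaces $\NS(Y)_\RR$ over all iterated blow-ups $Y\to X$ is the orthogonal sum
\[
\cC=\NS(X)_\RR\oplus\bigoplus_p\RR E_p,\qquad (E_p^2)=-1 .
\]
Fix a Euclidean norm on $\NS(X)_\RR$. For $\alpha=\alpha_X+\sum m_pE_p$ put
\[
\|\alpha\|_1=\|\alpha_X\|+\sum|m_p|,\qquad \|\alpha\|_2^2=\|\alpha_X\|^2+\sum m_p^2 .
\]
Let $\cB\subset\cH$ be the respective completions of $\cC$. The Hilbert space $\cH$, with its intersection form, is the Picard--Manin space. It contains the closed convex cone
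\[
\cK=\{\alpha\in\cH\mid(\alpha^2)\geq0,\ (\alpha\cdot H)\geq0\}.
\]
\begin{enumerate}
\item[(P1)] On $\cK$ we have $\|\alpha\|_2\leq C(\alpha\cdot H)$ and $(\alpha\cdot\beta)\geq\sqrt{(\alpha^2)(\beta^2)}$, with equality only for proportional vectors. The vectors of $\cK$ of positive square form its interior. The isotropic ones span extremal rays.
\item[(P2)] A dominant rational map $g$ between surfaces, of topological degree $e(g)$, induces a functorial pull-back $g^*$ on the spaces $\cC$ and $\cH$. It preserves $\cK$ and satisfies $(g^*\alpha\cdot g^*\beta)=e(g)(\alpha\cdot\beta)$. For a self-map, its norm on $\cH$ is at most $C\deg g$, where $C$ does not depend on $g$.
\item[(P3)] If $f$ is loxodromic with $\delta=\delta(f)$, then $\delta^{-n}(f^{\pm n})^*H$ converges in $\cH$ to a non-zero isotropic vector $\theta^\pm$ with $f^*\theta^\pm=\delta^{\pm1}\theta^\pm$. These span the only isotropic lines preserved by $f^*$.
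\item[(P4)] A group of birational maps with unbounded degrees and no loxodromic element preserves an isotropic line. This follows from the classification of isometric actions on hyperbolic spaces \cite[Chapter~6]{DSU}.
\end{enumerate}
An irrational ruled surface has no loxodromic map, by (P3), because the class of a fibre is invariant. Hence, if a non-rational surface has a loxodromic map, all its birational self-maps are automorphisms of its minimal model.

\section{Geometric properties of systems of rational maps}\label{sec:geometry}

From now on a \emph{system} consists of dominant rational self-maps $f_1,\dots,f_r$ of $X$ and weights $c_i>0$. The definitions of $U_i$, $T$, invariant sets and orbits are unchanged. We put
\[
L=\sum_ic_if_i^*,\qquad\sigma=\sum_ic_i\,e(f_i).
\]
Thus $L^nH=\sum_{|w|=n}c_wf_w^*H$, and $\sigma=\sum c_i$ for a birational system. We say that the system is \emph{$\rho$-polarized} if $L\theta=\rho\theta$ for some $\theta$ in the interior of $\cK$.

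\begin{Theorem}\label{thm:gap}
Suppose that the system is $\rho$-polarized with $\rho>\sigma$. Then there are $\tau<1$, $C>0$ and a vector $\theta_\infty\in\cB$ in the interior of $\cK$ such that
\[
\|(\rho+1)^{-n}(L+1)^nH-\theta_\infty\|_1\leq C\tau^n\qquad(n\geq0).
\]
\end{Theorem}

\begin{Lemma}\label{lem:l1}
Let $g:Y\dashrightarrow X$ be a dominant rational map of smooth projective surfaces. Then $\|g^*E_p\|_1\leq e(g)$ for all but finitely many $p$. In particular $g^*$ is bounded for $\|\cdot\|_1$.
\end{Lemma}

\begin{proof}
Let $Z\subset Y$ be an irreducible curve, and let $\nu$ be the restriction of $\operatorname{ord}_Z$ to $\Qb(X)$. The coefficient of the divisor $g^*E_p$ along $Z$ is $\nu(E_p)$. It vanishes unless $g$ contracts $Z$ and $\nu$ is centred at $p$. Only finitely many curves are contracted, and the divisorial valuation $\nu$ is centred at only finitely many of the points $p$. So, for all but finitely many $p$, the divisor $g^*E_p$ is exceptional over $Y$. Then $g^*E_p=\sum m_qE_q$ with $m_q\in\ZZ$, and $\sum|m_q|\leq\sum m_q^2=e(g)$ by (P2).
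\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $L\theta=\rho\theta$ with $\theta$ interior. There is $C$ such that $C\theta\pm\alpha\in\cK$ whenever $\|\alpha\|_2\leq1$. The two vectors $C\theta\pm\rho^{-n}L^n\alpha$ then lie in $\cK$ and have sum $2C\theta$, so they are bounded by (P1). Thus the operators $\rho^{-n}L^n$ are uniformly bounded on $\cH$.

By Lemma~\ref{lem:l1}, $L$ acts on $\cB$ as the sum of an operator of norm at most $\sigma$ and an operator of finite rank. By Fredholm theory, its complex spectrum on $\cB$ in the region $|z|>\sigma$ consists of isolated eigenvalues of finite algebraic multiplicity. Since $\cB\subset\cH$, the first paragraph shows that these eigenvalues have modulus at most $\rho$, and that there is no non-trivial Jordan block at $\rho$.

The spectrum of $L+1$ therefore lies in the disc $|z-1|\leq\rho$, which meets the circle $|z|=\rho+1$ only at $\rho+1$. This point is either outside the spectrum or an isolated semisimple eigenvalue. Hence $(\rho+1)^{-n}(L+1)^n$ converges exponentially fast in operator norm on $\cB$. Let $\theta_\infty$ be the image of $H$ under the limit. For small $\varepsilon>0$ we have $H-\varepsilon\theta\in\cK$. So $\theta_\infty-\varepsilon\theta\in\cK$, and $\theta_\infty$ is interior.
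\end{proof}

We next verify the hypothesis of Theorem~\ref{thm:gap} for balanced birational systems. For the Cremona group the following lemma is a consequence of \cite[Lemma~7.3]{Ur}. We give a short proof based on the semicontinuity of degrees (cf.\ \cite{Xi}).

\begin{Lemma}\label{lem:axis}
Let $f$ be loxodromic, with $\theta^\pm$ as in \textup{(P3)}. A birational map $g$ that preserves $\RR\theta^+$ also preserves $\RR\theta^-$.
\end{Lemma}

\begin{proof}
We may assume that $X=\PP^2$, or that all birational self-maps of $X$ are automorphisms. Put $\Phi(\gamma)=(\gamma^*\theta^-\cdot\theta^-)\geq0$. By (P1) it suffices to show that $\Phi(g)=0$. Write $g^*\theta^+=a\theta^+$ and $g_n=f^ngf^{-n}$. Then $g_n^*\theta^+=a\theta^+$ and $\Phi(g_n)=\delta^{-2n}\Phi(g)$. For the interior vector $\theta=\theta^++\theta^-$ we get
\[
(g_n^*\theta\cdot\theta)=(a+a^{-1})(\theta^+\cdot\theta^-)+\delta^{-2n}\Phi(g).
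\]
Hence $\deg g_n$ is bounded for $n\geq0$.

In the case of automorphisms, $\theta^-$ lies in $\NS(X)_\RR$, and the $g_n^*$ act there through a bounded set of integral matrices. So $\Phi(g_n)$ takes finitely many values, and $\Phi(g)=0$.

If $X=\PP^2$, choose $d$ such that $\deg g_n=d$ for infinitely many $n\geq 0$. The set $B_d$ of birational maps of degree $d$ is a subset of a projective space of triples of forms, so it is Noetherian for the Zariski topology. The function $\gamma\mapsto\deg(f^{-m}\gamma f^m)$ is lower semicontinuous on $B_d$, because having a common factor of given degree is a closed condition on a triple of forms. By (P2) and (P3), $\delta^{-2m}\deg(f^{-m}\gamma f^m)\to\Phi(\gamma)$ uniformly on $B_d$. So the sets $\{\Phi\leq\varepsilon\}$ are closed in $B_d$, and they stabilize as $\varepsilon$ decreases to $0$. Thus $\Phi(g_n)=0$ for some $n$, and $\Phi(g)=0$.
\end{proof}

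\begin{Proposition}\label{prop:balanced}
A birational system satisfying condition \textup{(1)} of Theorem~\ref{thm:A} is $\rho$-polarized for some $\rho>\sigma$.
\end{Proposition}

\begin{proof}
Let $f\in\Gamma$ be loxodromic. If $\Gamma$ is axial, its invariant isotropic lines are $\RR\theta^\pm$, and $\chi$ is non-trivial. Since the system is balanced, $\theta^++\theta^-$ is an eigenvector of $L$, with eigenvalue
\[
\tfrac12\sum_ic_i\bigl(\chi(f_i)+\chi(f_i)^{-1}\bigr)>\sigma .
\]

Suppose that $\Gamma$ is not axial. The set $\{\alpha\in\cK\mid(\alpha\cdot H)=1\}$ is convex and weakly compact, and $\alpha\mapsto L\alpha/(L\alpha\cdot H)$ is a weakly continuous self-map of it. The Schauder--Tychonoff theorem gives a non-zero $\theta\in\cK$ with $L\theta=\rho\theta$. If $\theta$ were isotropic, then by extremality every $f_i^*\theta$ would be proportional to $\theta$. By (P3) and Lemma~\ref{lem:axis}, applied to $f$ or $f^{-1}$, the group $\Gamma$ would be axial. So $(\theta^2)>0$. By (P1),
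\[
\rho\,(\theta^2)=\sum_ic_i(f_i^*\theta\cdot\theta)\geq\sigma\,(\theta^2).
\]
Equality would force $f_i^*\theta=\theta$ for all $i$. The degrees would then be bounded on $\Gamma$, which is false.
\end{proof}

\section{Height inequalities with controlled constants}\label{sec:effective}

The height machine converts a relation between divisor classes into a relation between heights, up to an unspecified constant. We need to know how this constant grows with the word length. In this section the exponent in $M^{O(1)}$ is an absolute constant.

Write a rational map $\varphi:\PP^2\dashrightarrow\PP^n$ as $(F_0:\dots:F_n)$ with coprime forms $F_j$ of degree $d$, and encode it by the polynomial
\[
F(x,t)=\sum_jF_j(x)\,t^j .
\]
The \emph{size} of $\varphi$ is the size of $F$. The identity is encoded by $\Lambda=x_0+x_1t+x_2t^2$. \emph{Throughout, we put $\hn(\varphi(x))=0$ if $x$ is an indeterminacy point of $\varphi$.} If $\varphi$ has size at most $M$, the triangle inequality gives
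\begin{equation}\label{eq:trivial}
\hn(\varphi(x))\leq M\hn(x)+M^{O(1)}\qquad\text{for all }x.
\end{equation}
Let $\nu$ be a divisorial valuation of $\Qb(\PP^2)$, and let $x_i$ be a coordinate that does not vanish identically on its centre. For any non-zero $F=\sum F_jt^j$ homogeneous of degree $d$ in $x$, put $\nu(F)=\min_j\nu(F_j/x_i^d)$. Then $\nu(\Lambda)=0$, and $\nu(FG)=\nu(F)+\nu(G)$ by Gauss's lemma.

\begin{Lemma}\label{lem:integral}
\begin{enumerate}
\item[(1)] The indeterminacy points of a map of size at most $M$ have height at most $M^{O(1)}$.
\item[(2)] Let $F(x,t)$ and $G(x,t)$ have size at most $M$ and be homogeneous of the same degree in $x$. Suppose that $\nu(G)\geq\nu(F)$ for all $\nu$. Then
\[
\hn(G(x,\cdot))\leq\hn(F(x,\cdot))+M^{O(1)}
\]
at every $x\in\PP^2(\Qb)$ where both polynomials in $t$ are non-zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose an integer $t_0\in[0,M]$ with $F(\cdot,t_0)\neq0$. Since the $F_j$ are coprime, each irreducible factor of $F(\cdot,t_0)$ divides $F(\cdot,t)$ for at most $M$ values of $t$. So $F(\cdot,t_1)$ is coprime to $F(\cdot,t_0)$ for some integer $t_1\in[0,M^2]$. In a standard affine chart, each coordinate of a common zero of these two forms is a root of a non-zero resultant of size $M^{O(1)}$.

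(2) By \eqref{eq:gelfond} we may multiply $F$ and $G$ by $\Lambda$, enlarging $M$ by a constant factor. We also scale each of them to have a coefficient equal to $1$. Let $Y\to\PP^2$ be an iterated blow-up on which the $F_j$ generate a line bundle $\cL$. Then $0<(\cL^2)\leq M^2$, the positivity being due to the factor $\Lambda$. The hypothesis says that the $G_j$ are regular sections of $\cL$.

The image $S$ of $Y$ under $(F_0:\dots:F_n)$, where $n=\deg_tF\leq M$, is a surface of degree at most $M^2$. A point of $\PP^n$ lies on the hyperplane $\sum y_jt^j=0$ for at most $n$ values of $t$. We cut $S$ three times by such a hyperplane, each time choosing one that contains no component of the previous intersection. By B\'ezout's theorem, this gives integers $t_0,t_1,t_2\in[0,M^3]$ such that the sections $A_i=F(\cdot,t_i)$ generate $\cL$. They define a surjective morphism $q:Y\to\PP^2$ of degree $N=(\cL^2)\leq M^2$. Since $q_*\OO_Y$ is a finite algebra and $\PP^2$ is normal, the characteristic polynomial of $G_j$ gives an identity
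\begin{equation}\label{eq:integral}
G_j^N+\sum_{l=1}^NQ_{j,l}(A_0,A_1,A_2)\,G_j^{N-l}=0,
\end{equation}
where $Q_{j,l}$ is a form of degree $l$.

These are identities between forms in $x$. They amount to a solvable system of $M^{O(1)}$ linear equations in the $M^{O(1)}$ coefficients of the $Q_{j,l}$. The vector formed by $1$ and all the entries of this system has height $M^{O(1)}$. By Cramer's rule we may choose the $Q_{j,l}$ so that the vector formed by $1$ and all their coefficients also has height $M^{O(1)}$. At each place $v$ of a number field containing all the data, the usual bound for the roots of a monic polynomial, applied to \eqref{eq:integral}, gives
\[
\log\max_j|G_j(x)|_v\leq\log\max_j|F_j(x)|_v+b_v ,
\]
where the normalized sum of the $b_v$ is $M^{O(1)}$. Summing over $v$ proves (2).
\end{proof}

A smooth projective rational surface $X$ is covered by finitely many open sets isomorphic to $\Aff^2$. Indeed this holds for $\PP^2$ and the Hirzebruch surfaces, and the blow-up of $\Aff^2$ at a point is covered by two copies of $\Aff^2$. We fix such charts. Each is a birational map $g:\PP^2\dashrightarrow X$, and we define the size of $\varphi:X\dashrightarrow\PP^n$ as the largest of the sizes of the maps $\varphi\circ g$.

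\begin{Proposition}\label{prop:machine}
Let $X$ be rational. There is a constant $C$ with the following property. Let $\varphi_1,\dots,\varphi_m$ be rational maps from $X$ to projective spaces, and let $a_1,\dots,a_m\in\ZZ$. Suppose that $m$, the $|a_j|$ and the sizes of the $\varphi_j$ are at most $M$. Put $D=\sum a_j\varphi_j^*\OO(1)\in\cC$. Then
\[
\Bigl|\sum_ja_j\,\hn(\varphi_j(x))\Bigr|\leq C\|D\|_1\,h(x)+M^C\qquad\text{for all }x\in X(\Qb).
\]
\end{Proposition}

\begin{proof}
Choose a chart $g$ containing $x$. We have $\|g^*D\|_1\leq C\|D\|_1$ by Lemma~\ref{lem:l1}, and $\hn(g^{-1}(x))\leq Ch(x)$ by (H1). So we may assume that $X=\PP^2$ and that $H$ is the class of a line. If $x$ is an indeterminacy point of some $\varphi_j$, the left-hand side is $M^{O(1)}$ by Lemma~\ref{lem:integral}(1) and \eqref{eq:trivial}. Suppose that it is not.

Let $F^{(j)}$ encode $\varphi_j$, and write $\varphi_j^*\OO(1)=d_jH-\sum_pm_{j,p}E_p$. The $m_{j,p}$ are non-negative integers with $\sum_pm_{j,p}^2\leq d_j^2$, and $\nu(F^{(j)})=\sum_pm_{j,p}\,\nu(E_p)$ for all $\nu$. Write $D=dH+\sum m_pE_p$. Then $|d|\leq M^3$ and $s:=\sum|m_p|\leq M^4$. Adjoining the identity map with coefficient $-d$ changes the sum by $d\,\hn(x)$, so we may assume that $d=0$. Put
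\[
F^+=\prod_{a_j>0}(F^{(j)})^{a_j},\qquad F^-=\prod_{a_j<0}(F^{(j)})^{-a_j}.
\]
These have the same degree in $x$, and $\nu(F^-)-\nu(F^+)=\sum m_p\,\nu(E_p)$.

If $m_p\neq0$, then $p$ lies over an indeterminacy point $\bar p\in\PP^2$ of some $\varphi_j$, and $\bar p\neq x$. One of the linear forms $\bar p_ix_k-\bar p_kx_i$ does not vanish at $x$; call it $\ell_p$. It has height $M^{O(1)}$ by Lemma~\ref{lem:integral}(1), and $0\leq\nu(E_p)\leq\nu(E_{\bar p})\leq\nu(\ell_p)$ for all $\nu$. With $R=\prod\ell_p^{|m_p|}$ we obtain
\[
\nu(RF^+)\geq\nu(\Lambda^sF^-)\qquad\text{for all }\nu .
\]
Both polynomials have size $M^{O(1)}$, and $R(x)$ is a non-zero scalar. Lemma~\ref{lem:integral}(2) and \eqref{eq:gelfond} now give $\sum a_j\hn(\varphi_j(x))\leq s\,\hn(x)+M^{O(1)}$. Changing the signs of the $a_j$ gives the opposite bound.
\end{proof}

\emph{For the rest of this section we fix a system, and we assume that $X$ is rational or that all the $f_i$ are automorphisms.} The letters $A,C$ denote constants $\geq1$ that depend only on the fixed data and may change from line to line. In accordance with our convention, $h(f_w(x))=1$ if $x$ is an indeterminacy point of the rational map $f_w$.

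If $X$ is rational and $\psi:X\dashrightarrow\PP^n$ is fixed, then
\begin{equation}\label{eq:size}
\text{the size of $\psi\circ f_w$ is at most $A^{|w|+1}$.}
\end{equation}
Indeed, in a chart the $f_i$ are given by fixed triples of forms. Substituting a triple of size $M$ into fixed forms gives forms of size at most $CM$. Removing the common factor at the end multiplies the size by at most $5$.

\begin{Theorem}\label{thm:words}
Let $k\geq0$, and let $a_w\in[-1,1]$ be given for $|w|\leq k$. Then for all $x\in X(\Qb)$,
\[
\Bigl|\sum_wa_w\,h(f_w(x))\Bigr|\leq C\Bigl(\Bigl\|\sum_wa_wf_w^*H\Bigr\|_1+2^{-k}\Bigr)h(x)+A^{k+1}.
\]
\end{Theorem}

\begin{proof}
Suppose that $X$ is rational. By Lemma~\ref{lem:l1}, \eqref{eq:trivial} and \eqref{eq:size}, there is an integer $B$ with
\[
\sum_{|w|\leq k}\|f_w^*H\|_1\leq B^{k+1},\qquad\sum_{|w|\leq k}h(f_w(x))\leq B^{k+1}h(x).
\]
Put $N=(2B)^{k+1}$. Replacing $a_w$ by $\lfloor Na_w\rfloor/N$ changes the norm in the statement by at most $2^{-k}$, and the left-hand side by at most $2^{-k}h(x)$. It remains to apply Proposition~\ref{prop:machine} to the integers $\lfloor Na_w\rfloor$, with $M=A^{k+1}$, and to divide by $N$.

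Suppose that the $f_i$ are automorphisms. By choosing heights for a basis, define $h_D$ linearly in $D\in\NS(X)_\RR$. Then $|h_D|\leq C\|D\|h$. By (H4) we have $|h-h_H|\leq C\sqrt h$ and $|h_D\circ f_i-h_{f_i^*D}|\leq C\|D\|\sqrt h$. Since $h\circ f_i\leq Ch$, induction gives $|h\circ f_w-h_{f_w^*H}|\leq A^{|w|+1}\sqrt h$. Now sum over $w$ and use $A^{k+1}\sqrt h\leq2^{-k}h+2^kA^{2k+2}$.
\end{proof}

A word $w=(i_1,\dots,i_n)$ is \emph{admissible at $x$} if $x\in U_{i_1}$, $f_{i_1}(x)\in U_{i_2}$, and so on up to $U_{i_n}$. This condition defines a dense open set, on which $f_w$ is a quasi-finite morphism. We have
\[
T^n\varphi(x)=\sum_{|w|=n,\ w\text{ admissible at }x}c_w\,\varphi(f_w(x)).
\]
The next lemma bounds the height of the point at which a word ceases to be admissible. The bound involves only the topological degree.

\begin{Lemma}\label{lem:exit}
If $w$ is admissible at $x$ and $f_w(x)\notin U_i$ for some $i$, then
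\[
h(f_w(x))\leq C\,e(f_w)\,h(x)+A^{|w|+1}.
\]
\end{Lemma}

\begin{proof}
For automorphisms there is nothing to prove, so let $X$ be rational. The point $z=f_w(x)$ lies on one of finitely many fixed irreducible curves $Z$. Fix non-zero rational functions $u,u'$ on $X$ such that $u$ restricts to a non-constant function on $Z$ and $u'$ vanishes along $Z$. We may discard finitely many points $z$. So we may assume that $u$ is regular at $z$ and, by (H3), that $h(z)\leq C(1+\hn(u(z)))$.

We work in a chart containing $x$, with coordinates $y_1,y_2$. Since $f_w$ is quasi-finite near $x$, some irreducible curve $Z'=\{Q=0\}$ through $x$ is mapped dominantly to $Z$. The degree of $Z'\dashrightarrow Z$ is at most $e(f_w)$, being a residue degree in a field extension of degree $e(f_w)$. The irreducible polynomial $Q$ divides the numerator of $u'\circ f_w$, so its size is at most $A^{|w|+1}$ by \eqref{eq:size}.

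We may assume that $y_1$ is non-constant on $Z'$. Let $P(y_1,s)=0$ be the irreducible equation of the image of $Z'$ under $(y_1,u\circ f_w)$. Write $u\circ f_w=N_1/N_0$ in lowest terms. Then $P$ divides the non-zero resultant $\operatorname{Res}_{y_2}(Q,sN_0-N_1)$, so its size is at most $A^{|w|+1}$. Moreover
\[
\deg_{y_1}P\leq\deg(u\circ f_w|_{Z'})\leq C\,e(f_w).
\]
The polynomial $P(y_1(x),s)$ is non-zero, because $P$ is irreducible and $y_1$ is non-constant on $Z'$. It has $u(z)$ as a root. Hence $\hn(u(z))\leq(\deg_{y_1}P)\,\hn(y_1(x))+A^{|w|+1}$, and the lemma follows from (H1).
\end{proof}

\section{Canonical height functions}\label{sec:canonical}

The results of the introduction are deduced from the following theorem, in which the maps need not be invertible.

\begin{Theorem}\label{thm:general}
Consider a system of dominant rational self-maps of $X$, where $X$ is rational or all the $f_i$ are automorphisms. Suppose that it is $\rho$-polarized with $\rho>\sigma=\sum c_i\,e(f_i)$. Then all the conclusions of Theorem~\ref{thm:B} hold. Moreover, there are $C>0$ and $\eta<1$ such that
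\begin{equation}\label{eq:rate}
|\hh-(\rho+1)^{-n}(T+1)^nh|\leq C\eta^nh\quad\text{on $X(\Qb)$, for all $n\geq0$.}
\end{equation}
\end{Theorem}

We first derive the main results from it.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Assume (1) of Theorem~\ref{thm:A}. If $X$ is minimal and not rational, the $f_i$ are automorphisms by \S\ref{sec:review}. So Proposition~\ref{prop:balanced} and Theorem~\ref{thm:general} give Theorem~\ref{thm:B}, with $\rho$ the eigenvalue of $L$. They also give (2), with $U=\bigcap U_i\setminus\Delta$, when $X$ is rational or minimal. In the remaining case we pull $\hh$ back from the minimal model and shrink $U$, using (H1) to compare heights.

Conversely, assume (2). On the dense open set of points that stay in $U$ under all words of length at most $n$, we have $\sum_{|w|=n}c_w\,\hh\circ f_w=\rho^n\hh$. So there is $\kappa\geq1$, independent of $n$, such that on this set
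\begin{equation}\label{eq:necessary}
\kappa^{-1}\rho^nh-O_n(1)\leq\sum_{|w|=n}c_w\,h\circ f_w\leq\kappa\rho^nh+O_n(1).
\end{equation}
Let $g\in\Gamma$. On a blow-up where $g$ and these $f_w$ are morphisms, we apply (H3) to the pull-back by $g$ of a general hyperplane section. This gives
\begin{equation}\label{eq:pairing}
\kappa^{-1}\rho^n(H\cdot\alpha)\leq(L^nH\cdot\alpha)\leq\kappa\rho^n(H\cdot\alpha)
\end{equation}
for $\alpha=g^*H$, and hence for weak limits of positive multiples of such classes. The case $\alpha=H$ is the formula for $\rho$ in Theorem~\ref{thm:A}. Since $\rho>\sum c_i$, it also shows that the degrees are unbounded on $\Gamma$.

If $\Gamma$ preserves no isotropic line, then (1) holds by (P4). Suppose that $g^*\theta=\chi(g)\theta$ for all $g\in\Gamma$, with $\theta\in\cK$ isotropic and non-zero. Since $\deg g=\deg g^{-1}$, we can choose $g_m\in\Gamma$ with $\deg g_m\to\infty$ and $\chi(g_m)\geq1$. Then $(g_m^*H\cdot\theta)=\chi(g_m)^{-1}(H\cdot\theta)$ is bounded. A weak limit point $\alpha\in\cK$ of $g_m^*H/\deg g_m$ therefore satisfies $(\alpha\cdot H)=1$ and $(\alpha\cdot\theta)=0$. By (P1) it is a positive multiple of $\theta$. As $(L^nH\cdot\theta)=\bigl(\sum c_i\chi(f_i)^{-1}\bigr)^n(H\cdot\theta)$, the inequalities \eqref{eq:pairing} give
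\[
\sum_ic_i\,\chi(f_i)^{-1}=\rho>\sum_ic_i .
\]
So $\chi(g)>1$ for some $g\in\Gamma$, and $\delta(g)\geq\chi(g)>1$ by (P2). If $\Gamma$ is axial, the same equality holds for both invariant lines, so the system is balanced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Apply Theorem~\ref{thm:B} to $X=\PP^2$. The set $\Aff^2(\Qb)$ is invariant and contained in every $U_i$. The group $\Gamma$ permutes the components of $\Delta\cap\Aff^2$. A polynomial automorphism of dynamical degree $\geq2$ is conjugate to a composite of H\'enon maps \cite{FM}, and such a composite preserves no affine algebraic curve \cite[Proposition~4.2]{BS}. Hence $\Delta\cap\Aff^2=\emptyset$. Finally, if $O(x)$ is finite, then the $f_i$ permute it, so it is the $\Gamma$-orbit of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We adjoin the identity to the system with weight $1$, and then divide all the weights by $\rho+1$. This replaces $L$, $T$, $\sigma$ by
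\[
\frac{L+1}{\rho+1},\qquad\frac{T+1}{\rho+1},\qquad\frac{\sigma+1}{\rho+1},
\]
and it does not change the invariant sets. We keep the old letters for the new system. Thus $\sum c_i\leq\sigma<1$, the functional equation becomes $T\hh=\hh$, and we must study the functions $h_n:=T^nh\geq0$. By Theorem~\ref{thm:gap},
\begin{equation}\label{eq:gap}
\|L^nH-\theta_\infty\|_1\leq C\tau^n,
\end{equation}
where we may assume that $\max\{\frac12,\sigma\}<\tau<1$.

\smallskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:step1}
|h_{k+1}-h_k|\leq C\tau^kh+A^{k+1}\qquad(k\geq0).
\end{equation}
For $m\geq0$ put
\[
S_m(x)=\sum_{|w|=m}c_w\,h(f_w(x)),\qquad S^i_m(x)=\sum_{|u|=m}c_u\,h\bigl((f_u\circ f_i)(x)\bigr),
\]
and put $S^i_m=0$ for $m<0$. The corresponding classes are $L^mH$ and $f_i^*L^mH$. By Theorem~\ref{thm:words}, Lemma~\ref{lem:l1} and \eqref{eq:gap}, for $m\geq0$ we have
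\begin{equation}\label{eq:S}
|S_{m+1}-S_m|+|S^i_m-S^i_{m-1}|\leq C\tau^mh+A^{m+1}.
\end{equation}

Fix $x$. A word $w$ that is not admissible at $x$ decomposes uniquely as $w=(v,i,u)$, where $v$ is admissible at $x$ and $z=f_v(x)\notin U_i$. Near $x$ the map $f_v$ is a quasi-finite morphism, so it pulls back an ideal with finite support to an ideal with finite support. Hence $x$ is an indeterminacy point of $f_w$ exactly when $z$ is one of $f_u\circ f_i$. In all cases $h(f_w(x))=h((f_u\circ f_i)(z))$. Therefore
\[
h_k(x)=S_k(x)-\sum_{(v,i)}c_vc_i\,S^i_{k-|v|-1}(f_v(x)),
\]
where $(v,i)$ runs over the pairs with $v$ admissible at $x$ and $f_v(x)\notin U_i$. We subtract this from the same formula for $k+1$, and apply \eqref{eq:S} and Lemma~\ref{lem:exit}. Since $\sum_{|v|=j}c_v\leq\sum_{|v|=j}c_v\,e(f_v)=\sigma^j$, we obtain
\[
|h_{k+1}(x)-h_k(x)|\leq C\Bigl(\tau^k+\sum_{j=0}^k\tau^{k-j}\sigma^j\Bigr)h(x)+A^{k+1}.
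\]
As $\sigma<\tau$, this proves \eqref{eq:step1}.

\smallskip
\noindent\textbf{Step 2.} We remove the term $A^{k+1}$, by using \eqref{eq:step1} only for the last $k$ letters of a much longer word. The operator $T$ preserves inequalities, and it sends the constant function $1$ to a function bounded by $\sigma$. Applying $T^{n-k}$ to \eqref{eq:step1} gives
\[
|h_{n+1}-h_n|\leq C\tau^kh_{n-k}+A^{k+1}\sigma^{n-k}\qquad(0\leq k\leq n).
\]
Choose $\beta\in(0,1)$ with $A^\beta\sigma^{1-\beta}<1$, and take $k=\lfloor\beta n\rfloor$. Put $\eta=\max\{\tau^\beta,A^\beta\sigma^{1-\beta}\}<1$ and $M_n=\max_{j\leq n}h_j$. Since $M_n\geq h\geq1$, we get
\[
|h_{n+1}-h_n|\leq C\eta^nM_n .
\]
Hence $M_{n+1}\leq(1+C\eta^n)M_n$, and so $M_n\leq Ch$ for all $n$. Thus $|h_{n+1}-h_n|\leq C\eta^nh$. It follows that $\hh=\lim h_n$ exists, that \eqref{eq:rate} holds, and that $0\leq\hh\leq Ch$. Passing to the limit in $Th_n=h_{n+1}$ gives (ii).

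We also obtain (iv). Suppose that $T\varphi=\varphi$ and $|\varphi|\leq\varepsilon h+C_\varepsilon$ on an invariant set. Then $|\varphi|\leq\varepsilon h_n+C_\varepsilon\sigma^n$ for all $n$, so $|\varphi|\leq\varepsilon\hh$. If this holds for every $\varepsilon>0$, then $\varphi=0$.

\smallskip
\noindent\textbf{Step 3.} We prove the lower bound on a dense open set. Choose $\varepsilon>0$ such that $\theta_\infty-2\varepsilon H$ is in the interior of $\cK$. By \eqref{eq:gap} and \eqref{eq:rate}, we can fix $n$ so large that $L^nH-2\varepsilon H$ is interior and $|\hh-h_n|\leq\varepsilon h$. On a blow-up of $X$ where the $f_w$ with $|w|=n$ are morphisms, the $\RR$-divisor $\sum c_wf_w^*H-2\varepsilon H$ has positive square and positive intersection with $H$. So it is big. On the dense open set where all words of length $n$ are admissible, $h_n-2\varepsilon h$ is a height attached to it. By (H2) there is a dense open set $W\subset X$ with
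\begin{equation}\label{eq:lower}
\hh\geq h_n-\varepsilon h\geq\varepsilon h-C\qquad\text{on }W(\Qb).
\end{equation}

\smallskip
\noindent\textbf{Step 4.} We determine the exceptional locus. Let $Z\subset X$ be an irreducible curve. A word is admissible either at no point of $Z$ or at all but finitely many. In the second case $f_w(Z)$ is a curve. By (H3), as $h\to\infty$ on $Z(\Qb)$, the ratio $h_n/h$ tends to
\[
a_n(Z)=\sum_wc_w\deg(f_w|_Z)\,\frac{(H\cdot f_w(Z))}{(H\cdot Z)},
\]
the sum being over the words of length $n$ of the second kind. By \eqref{eq:rate}, $\hh/h$ tends on $Z$ to $a(Z):=\lim_na_n(Z)\geq0$.

Let $\Delta$ be the union of the curves $Z$ with $a(Z)=0$. By \eqref{eq:lower} these curves lie in $X\setminus W$, so they are finite in number. On each of the finitely many other curves $Z\subset X\setminus W$ we have $\hh\geq\frac12a(Z)h-C$ with $a(Z)>0$. The rest of $X\setminus W$ is finite. Hence $\hh\gg\ll h$ on $X\setminus\Delta$.

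Suppose that $a(Z)=0$ and that $Z$ meets $U_i$. On $Z\cap U_i$ we have $c_i\,\hh\circ f_i\leq\hh$, while $(h\circ f_i)/h$ has a positive limit. So $a(f_i(Z))=0$, and $\Delta$ is invariant. Conversely, let $Z$ be a component of an invariant curve. Then the numbers $(H\cdot f_w(Z))$ above are bounded, and $\deg(f_w|_Z)\leq e(f_w)$. So $a_n(Z)=O(\sigma^n)$ and $Z\subset\Delta$. Thus $\Delta$ is the largest invariant curve. Since $\hh=o(h)$ on $\Delta$, property (iv) with $\hh'=0$ shows that $\hh=0$ there. This proves (i).

\smallskip
\noindent\textbf{Step 5.} We prove (iii). If $\hh(x)=0$, then $\hh$ vanishes on $O(x)$, by (ii) and non-negativity. By (i), the set $O(x)\setminus\Delta$ has bounded height. Its points are defined over a single number field, so it is finite by Northcott's theorem. Conversely, if $O(x)\setminus\Delta$ is finite, then $\hh$ is bounded on $O(x)$. Hence $\hh(x)=T^n\hh(x)=O(\sigma^n)$, and $\hh(x)=0$.
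\end{proof}

We end this section with an example and with two remarks on the hypotheses.

\begin{Remark}
Let $g_1,\dots,g_s$ be polynomial automorphisms of $\Aff^2$ of degree $d\geq2$ such that the indeterminacy points of the $2s$ maps $g_j^{\pm1}$ are distinct. Give each of these maps weight $1$. A reduced word of length $k$ has degree $d^k$. For a suitable $b>0$, the function $d^k+b\,((2s-1)d)^{-k}$ of the distance $k$ to the origin is an eigenfunction of the adjacency operator of the $2s$-regular tree, with eigenvalue $(2s-1)d+1/d$. This number is therefore $\rho$, and Corollary~\ref{cor:C} reads
\[
\sum_{j=1}^s\bigl(\hh\circ g_j+\hh\circ g_j^{-1}\bigr)=\Bigl((2s-1)d+\frac1d\Bigr)\hh .
\]
\end{Remark}

\begin{Remark}
In Theorem~\ref{thm:general} the inequality $\rho>\sigma$ cannot be weakened to $\rho\geq\sigma$. On $\PP^1\times\PP^1$ take, with weights $1$,
\[
f_1(t,y)=(t+1,ty^2),\qquad f_2(t,y)=(t+1,t^3y^2).
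\]
Then $\sigma=4$, and $f_2=f_1\circ\gamma$ with $\gamma(t,y)=(t,ty)$. Let $V$ be the class of the lines $t=\text{const}$. From $f_i^*V=V$ we get $(f_i^*\alpha\cdot V)=2(\alpha\cdot V)$ for all $\alpha$. Since $\deg f_w=O(2^{|w|})$, the sequence $4^{-n}L^nH$ is bounded in $\cH$. A weak limit point $\theta\in\cK$ of its Ces\`aro means satisfies $L\theta=4\theta$ and $(\theta\cdot V)=(H\cdot V)>0$. If $\theta$ were isotropic, we would have $f_1^*\theta=f_2^*\theta=2\theta$. Then $\gamma^*$ would fix the interior vector $\theta+V$, although $\deg\gamma^n\to\infty$. So the system is $4$-polarized.

On the other hand, both maps contract the line $t=0$. Any solution of $T\hh=4\hh$ vanishes on this line, and by induction on all the lines $t=-1,-2,\dots$. It is thus not comparable to $h$ on any dense open set.
\end{Remark}

\begin{Remark}
In dimension three, an element of dynamical degree $>1$ no longer suffices, even for a symmetric system. Take $f^{\pm1}\times\mathrm{id}$ on $\Aff^2\times\Aff^1$, where $f$ is a H\'enon map. On a general line $\{x\}\times\Aff^1$ the middle term of \eqref{eq:necessary} is $(\sum c_i)^nh+O(1)$, which excludes every $\rho>\sum c_i$.
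\end{Remark}

\section{Points of bounded height in an orbit}\label{sec:count}

Let $f$ be a loxodromic birational self-map of a rational or minimal surface $X$, and let $\delta=\delta(f)$. Let $\hh$ and $\Delta$ be given by Theorem~\ref{thm:B} for the system $f,f^{-1}$ with weights $1$, so that $\rho=\delta+\delta^{-1}$. The counting argument of Silverman \cite{SiK3} and Kawaguchi \cite[\S5]{Ka1} now applies.

\begin{Theorem}
Let $x\in(X\setminus\Delta)(\Qb)$ be non-periodic, and suppose that $f$ is a local isomorphism at $f^n(x)$ for all $n\in\ZZ$. Then there are numbers $\hh^\pm(x)>0$ with $\hh(f^n(x))=\delta^n\hh^+(x)+\delta^{-n}\hh^-(x)$ for all $n\in\ZZ$. For all sufficiently large $B$,
\[
\#\{y\in O(x)\mid h(y)\leq B\}=\frac{2\log B-\log\bigl(\hh^+(x)\,\hh^-(x)\bigr)}{\log\delta}+O(1),
\]
where the implied constant does not depend on $x$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:B}(ii), the sequence $\hh(f^n(x))$ satisfies a linear recurrence with roots $\delta^{\pm1}$. This defines $\hh^\pm(x)$, and both numbers are non-negative because $\hh\geq0$. The orbit of $x$ avoids the invariant curve $\Delta$, so $\hh\gg\ll h$ on it, with constants independent of $x$. If $\hh^+(x)$ or $\hh^-(x)$ were zero, one half of the orbit would have bounded height, and $x$ would be periodic by Northcott's theorem.

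The condition $\max\{\delta^n\hh^+(x),\delta^{-n}\hh^-(x)\}\leq B$ confines $n$ to an interval whose length, for large $B$, is the main term of the statement. For large $B$, the condition $h(f^n(x))\leq B$ lies between two conditions of this form, with $B$ multiplied by constants independent of $x$. This changes the count by $O(1)$.
\end{proof}

\end{document}
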